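\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Permanent acceleration without a biased field: An exact quantum ratchet accelerator and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directed quantum current that grows linearly forever, with no spreading in momentum, is obtained in a rotor driven by a train of three smooth kicks of zero mean force. The train may be repeated with a nonresonant period or even at random times. Longer trains realize a periodic permutation of the momentum states if and only if it obeys the classical ratchet sum rule. For a particle on a line the opposite is proved. No bounded lattice drive, whether it consists of equally spaced kicks or of finite pulses, can accelerate a wave packet linearly forever. The drive need not be weak, periodic in time, or slowly varying. The momentum gain is at most of order $t/\sqrt{\ln\ln t}$, and a gain of order $t/\ln^2 t$ is attainable.
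\end{abstract}

\maketitle

\section{Introduction}

A ratchet accelerator is a driven system whose mean momentum grows linearly in time although the applied force has zero spatial average. The effect was introduced by Gong and Brumer \cite{gb04}, who desymmetrized the transporting islands of a modified kicked rotor. The sum rule for Hamiltonian ratchets \cite{schanz} then forces the chaotic sea to accelerate against the islands. Their classical computations gave a linear current whose relative fluctuation decays as $N^{-0.35}$ with the number $N$ of kicks. The quantum current was roughly linear for about 2000 kicks, at about one third of the classical rate. It was limited by dynamical localization and by tunneling between the sea and the islands \cite{hufnagel}.

Later models obtain sustained quantum acceleration from a resonant driving period \cite{lundh,kenfack}, and ratchets of this kind have been observed \cite{sadgrove,dana}. Acceleration at generic Planck constant was found numerically in a kicked Harper model \cite{gb06}, but its realization with the kinetic energy $p^2/2$ again requires a resonant period \cite{wanggong}. The same is true of the quantized transport of Ho and Gong \cite{hogong}, which is exact in an adiabatic limit. At a typical nonresonant period one expects localization \cite{fgp}; see Ref.~\cite{bourgain02} for a proof for weak kicks and Ref.~\cite{shiwen} for a related tight-binding model at all couplings.

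All these accelerators are formulated for a rotor, i.e., for a single quasimomentum. A wave packet contains a continuum of quasimomenta, and this spread suppresses the acceleration in experiments \cite{dana} and in computations \cite{kenfack,wanggong}. At the principal resonances the suppression can be derived exactly \cite{fgr}. The decay of accelerator modes \cite{sheinman} and the losses of periodic momentum-transfer sequences \cite{alibabaei} have also been studied in detail. Such studies of particular drives leave open whether a better drive, perhaps an aperiodic one, could cancel the losses by interference. The general bound of Ref.~\cite{bourgain99} does not decide this, because it assumes bounded time derivatives of the potential and so excludes a lattice that keeps pace with the particle.

In this paper we determine whether permanent acceleration is possible in each of the two settings. For a rotor we construct an accelerator with no tunneling and no dispersion. It needs neither an adiabatic limit nor a resonant period, and only the spacing of the kicks inside a train is tuned. For a wave packet we prove that linear acceleration is always a transient, with a bound that is uniform over all drives of a given strength. To our knowledge both results are new.

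Section II defines the model. The exact accelerator is constructed in Sec.~III, and the bound for wave packets is proved in Sec.~IV. Section V discusses what remains open.

\section{The model system}

We set $\hbar$ and the mass equal to one and take the lattice period to be $2\pi$. With $P=-i\partial_x$, the Hamiltonian is
\begin{equation}
H=\frac{P^2}{2}+\sum_j V_j(x)\,\delta(t-t_j).
\label{model}
\end{equation}
Each $V_j$ is real and $2\pi$-periodic, so each kick has zero mean force. Some $V_j$ may vanish. For a constant spacing $\tau$ the propagator through $j$ kicks obeys
\begin{equation}
U_j=DK_jU_{j-1},\quad D=e^{-i\tau P^2/2},\quad K_j=e^{-iV_j},
\label{map}
\end{equation}
with $U_0=1$. The spacing $\tau$ is the effective Planck constant of Ref.~\cite{gb04}, where the scaled momentum is $\tilde p=\tau P$ and
\begin{equation}
\tau V_j(x)=\pm\kappa_1\cos x-\kappa_2\sin 2x,
\label{gbmodel}
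\end{equation}
with the sign reversed after every second kick.

A plane wave $\ket p$ is coupled only to the ladder of states $\ket{p+n}$, $n\in\mathbb Z$. A rotor has the single ladder $p=0$. A wave packet $\psi\in L^2(\mathbb R)$, with momentum amplitude $\hat\psi(p)$, is a continuous superposition of ladders.

\section{Results for a rotor}

\subsection{A three-kick accelerator}

Represent the state by the spinor $(\psi(x),\psi(x+\pi))$ with $0\le x\le\pi$. Translation by $\pi$ is then the Pauli matrix $\sigma_x$, equal to $+1$ on even momenta and $-1$ on odd ones. Free motion for a time $\pi$ multiplies even states by $1$ and odd states by $-i$, so it equals
\begin{equation}
R=e^{-i\pi/4}e^{i\pi\sigma_x/4}.
\end{equation}
It follows that $R^2=\sigma_x$ and $R\sigma_zR^{-1}=\sigma_y$. A kick with $V(x+\pi)=-V(x)$ acts as $e^{-iV(x)\sigma_z}$, and a $\pi$-periodic kick acts as a scalar.

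Choose two smooth functions on $[0,\pi]$. On $[0,\pi/2]$ let $\alpha=\pi/4$ while $\phi$ rises from $-\pi$ to $\pi$. On $[\pi/2,\pi]$ let $\phi=\pi$ while $\alpha$ falls from $\pi/4$ to $-\pi/4$. Let all derivatives vanish at $0$, $\pi/2$, and $\pi$. Both functions then extend smoothly to the circle with a change of sign under $x\to x+\pi$. The function $\chi=\phi-2x$ on $[0,\pi]$ has a smooth $\pi$-periodic extension.

Apply the three kicks
\begin{equation}
V_1=\alpha,\qquad V_2=\phi+\chi,\qquad V_3=\alpha
\label{three}
\end{equation}
at intervals $\pi$. The propagator of this train is
\begin{align}
W&=K_3RK_2RK_1\nonumber\\
&=e^{-i\chi}\,e^{-i\alpha\sigma_z}e^{-i\phi\sigma_y}e^{i\alpha\sigma_z}\,\sigma_x\nonumber\\
&=e^{-i\chi}\,e^{-i\phi(\sigma_y\cos2\alpha-\sigma_x\sin2\alpha)}\,\sigma_x .
\end{align}
At every $x\in[0,\pi]$, either $\alpha=\pi/4$ or $\phi=\pi$. In both cases the middle factor equals $e^{i\phi\sigma_x}$. On even states $W$ is therefore multiplication by $e^{i(\phi-\chi)}=e^{2ix}$:
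\begin{equation}
W\ket{2l}=\ket{2l+2}\qquad\text{for all }l\in\mathbb Z.
\label{shift}
\end{equation}

Free motion between trains only changes the phase of a momentum eigenstate. Hence \emph{after $N$ trains the initial state $\ket0$ has become $\ket{2N}$, up to a phase, for every $N$ and for arbitrary waiting times between the trains.} The current is exactly linear in $N$ and its variance is zero, although the initial state is symmetric under reflection and time reversal. For periodic repetition, the Floquet operator on even states is a bilateral shift up to phases. Its spectrum is absolutely continuous for every period, including Diophantine multiples of $\pi$.

The train can be made arbitrarily short. For an integer $M$, replace $V_j(x)$ by $V_j(Mx)$ and the spacing by $\pi/M^2$. Rescaling $x$ in Eq.~(\ref{shift}) shows that $\ket0$ then gains $2M$ per train. Every prescribed period therefore admits an exact accelerator.

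The first step of the train is the Talbot array illuminator of optics \cite{lohmann}. Where $\alpha=\pi/4$ one has $Re^{-i\alpha\sigma_z}(1,1)\propto(0,1)$, so the wave is gathered on $[\pi,2\pi]$. There the force of the second kick is exactly $+2$.

\subsection{Which patterns of acceleration are possible}

Let $q$ be even, and let $s$ be a permutation of $\mathbb Z$ with $s(n+q)=s(n)+q$. (An odd period can be doubled.)

\emph{A finite train of smooth kicks with spacing $2\pi/q$ that sends every $\ket n$ to $\ket{s(n)}$ exists if and only if}
\begin{equation}
\sum_{n=0}^{q-1}[s(n)-n]=0.
\label{zerosum}
\end{equation}

For example, let $s(n)=n-q(q-1)$ for $n\equiv q/2\pmod q$, and $s(n)=n+q$ otherwise. One state in each cell acts as the island and the other $q-1$ states act as the sea. Equation (\ref{zerosum}) is the classical balance of area times acceleration used in Ref.~\cite{gb04}, now realized with no tunneling. Every pure or mixed state supported in $|n|<q/2$ has its momentum distribution translated rigidly by $q$ per train.

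The left side of Eq.~(\ref{zerosum}) is proportional to the index of a quantum walk \cite{gnvw}, which explains its necessity. Phase masks combined with Talbot propagation are known to generate all unitaries of a finite-dimensional system \cite{farias}. Here we need the corresponding exact statement on the infinite ladder.

Write $\psi(x)=\sum_{r=0}^{q-1}e^{irx}\psi_r(\theta)$ with $\theta=qx$. The kicks, the free propagator $R=e^{-i\pi P^2/q}$, and the permutation all commute with $e^{i\theta}$. Each is thus a smooth loop of $q\times q$ unitary matrices parametrized by $\theta$. The determinant of $R$ is constant, and that of a kick is $\exp[-i\sum_jV(x+2\pi j/q)]$. Both have winding number zero. The determinant of the permutation has winding number $q^{-1}\sum_{n=0}^{q-1}[s(n)-n]$. This proves necessity.

Conversely, a loop in $U(q)$ whose determinant has winding number zero can be contracted to the identity through smooth loops. Subdividing the contraction writes it as a finite product of loops $e^{iB(\theta)}$, with $B$ smooth, Hermitian, and uniformly as small as we wish. With a scalar partition of unity we may also assume that each $B$ is supported in a short open arc. It suffices to realize one such factor.

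On this arc, $x$ ranges over an interval whose $q$ translates by $2\pi j/q$ are disjoint. Use the values $\psi(x+2\pi j/q)$ as components. A kick is then diagonal, and its $q$ phases may be any smooth functions compactly supported in the interval. The propagator $R$ becomes the constant matrix
\begin{equation}
R_{jj'}=\frac1q\sum_{r=0}^{q-1}e^{-i\pi r^2/q+2\pi ir(j-j')/q}.
\end{equation}
These Gauss sums all have modulus $q^{-1/2}$. Note also that $R^{-1}=R^{2q-1}$ is itself a train.

Consider the real span of the matrices $ghg^{-1}$, where $h$ is real and diagonal and $g$ is any word in $R^{\pm1}$ and diagonal unitaries. It contains the real diagonal matrices. It also contains $R\,{\rm diag}(1,0,\dots,0)R^{-1}$, which has no zero entry. The span is invariant under conjugation by diagonal unitaries, and a Fourier integral over their phases isolates each off-diagonal entry. Its complexification therefore contains every matrix unit. Thus we can choose a basis $g_ah_ag_a^{-1}$, $a=1,\dots,q^2$, of the Hermitian matrices. By the inverse function theorem, for small $B$,
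\begin{equation}
e^{iB}=\prod_{a=1}^{q^2}g_a\,e^{-iu_a(x)h_a}\,g_a^{-1},
\label{factor}
\end{equation}
with smooth $u_a$ that vanish wherever $B$ does.

Finally, multiply the constant diagonal phases in $g_a$ and $g_a^{-1}$ by a smooth cutoff that is supported in the interval and equals one on the support of $B$. On that support nothing changes. Elsewhere $u_a=0$, so each modified word cancels against its inverse. Every factor in Eq.~(\ref{factor}) is now a smooth periodic kick or a power of $R$, which proves sufficiency.

\section{Results for a wave packet}

Can some drive do the same for a whole range of quasimomenta? Fix any two constants $v_*$ and $\tau_*$. We call a drive \emph{admissible} if it is of one of two kinds:

(a) kicks $V_j=\tau v_j$ with a spacing $0<\tau\le\tau_*$, where $v_j\in C^2$ and $|v_j|,|v_j'|,|v_j''|\le v_*$;

(b) a potential $v(x,t)$, $2\pi$-periodic in $x$, that obeys the same bounds on $v,\partial_xv,\partial_x^2v$ and is piecewise continuous in $t$ with values in $C^2$.

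No other condition is placed on the time dependence. Let $P(t)$ be the Heisenberg momentum, with $t$ a multiple of $\tau$ in case (a). Put
\begin{equation}
\|\psi\|_*=\sum_{k\in\mathbb Z}\ \sup_{k\le p<k+1}|\hat\psi(p)| ,
\end{equation}
which is finite, e.g., for every Gaussian packet. Our main result is the following.

\emph{For every admissible drive and every $t\ge16$,}
\begin{equation}
\big\|[P(t)-P]\psi\big\|\le C\,\|\psi\|_*\,\frac{t}{\sqrt{\ln\ln t}} .
\label{main}
\end{equation}
Here and below, $C$ denotes constants that depend only on $v_*$ and $\tau_*$.

The operator $[P(t)-P]/t$ is bounded by $v_*$, and states with finite $\|\psi\|_*$ are dense. Thus the asymptotic acceleration vanishes for every normalizable state on the line, pure or mixed. This applies to the model (\ref{gbmodel}) at all $\kappa_1$, $\kappa_2$, and $\tau$, resonant or not. It also applies to a kicked particle under gravity, since in the falling frame gravity merely translates each $V_j$. No quantum accelerator mode \cite{fgr,sheinman} can therefore carry a nonzero fraction of a wave packet forever.

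The proof has three steps. A sum rule limits how perfectly momentum can be transferred. Acceleration that is steady over two widely separated time scales is then shown to be too perfect, unless it is small. Finally, every drive is steady between some pair of scales. We treat case (a) with constants independent of $\tau$, and obtain case (b) as a limit.

\subsection{A sum rule}

On the ladder $\ket{c+n}$, let $\Pi_c$ project onto $n<0$. Put $Q_c=U_N^\dagger\Pi_cU_N$, $T=(1-\Pi_c)U_N\Pi_c$, and
\begin{equation}
{\cal D}(c)=-\ln\det(1-T^\dagger T).
\end{equation}
On the range of $\Pi_c$ one has $1-T^\dagger T=\Pi_cQ_c\Pi_c$. The determinant is the probability that a Fermi sea filled up to the momentum $c$ is left unexcited. With $V_j=\sum_kV_{j,k}e^{ikx}$, we claim that
\begin{equation}
\int_0^{2\pi/\tau}\!{\cal D}(c)\,dc\le S\equiv\frac{2\pi}{\tau}\sum_{j=1}^N\sum_{k\ge1}k|V_{j,k}|^2 .
\label{sumrule}
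\end{equation}
For an admissible drive, $S\le\pi v_*^2N\tau$.

The method is Herman's subharmonicity argument \cite{herman}. Its closest use known to us is by Denisov \cite{denisov}, who obtained trace inequalities of this type by integrating over a parameter multiplying the free Hamiltonian. We also use the strong Szeg\H{o} theorem in its operator form \cite{widom}. For real $V\in C^2$ and $K=e^{-iV}$, it states that on the range of $\Pi_c$,
\begin{equation}
\det(\Pi_cK^\dagger\Pi_cK\Pi_c)=\exp\Big(-\sum_{k\ge1}k|V_k|^2\Big).
\label{szego}
\end{equation}

First replace each $V_j$ by its compression to $|n|\le M$, and let $I=\{-M,\dots,-1\}$. Then $e^{-{\cal D}}=|\det(U_N)_{II}|^2$. Apart from a scalar phase, $D$ is diagonal with entries $z^ne^{-i\tau n^2/2}$, where $z=e^{-i\tau c}$. The Cauchy--Binet formula expands the minor over sequences of $M$-element index sets, and each set contributes $z$ raised to the sum of its elements. The set $I$ is the only one that minimizes this sum. The minor is therefore a Laurent polynomial in $z$ whose lowest coefficient has modulus $\prod_j|\det(K_j)_{II}|$. Jensen's formula gives
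\begin{equation}
\frac{\tau}{2\pi}\int_0^{2\pi/\tau}{\cal D}\,dc\le-\sum_j\ln|\det(K_j)_{II}|^2 .
\label{jensen}
\end{equation}

To remove the truncation, use
\begin{equation}
[\Pi_c,e^{-iV}]=-i\int_0^1e^{-i(1-u)V}[\Pi_c,V]e^{-iuV}du .
\end{equation}
As $M\to\infty$, the commutator on the right converges in Hilbert--Schmidt norm, since $\sum k|V_k|^2<\infty$. The exponentials and their adjoints converge strongly. Hence $[\Pi_c,K_j]$, $[\Pi_c,U_N]$, and $T$ converge in Hilbert--Schmidt norm, and all the determinants converge. Since ${\cal D}\ge0$, Fatou's lemma and Eqs.~(\ref{szego}) and (\ref{jensen}) prove Eq.~(\ref{sumrule}).

The sum rule already has a consequence for the model (\ref{gbmodel}). Let $w_m(p)$ be the probability that $\ket p$ gains at least $m$ units of momentum. It has period $2\pi/\tau$ in $p$. Hadamard's inequality bounds $\det(1-T^\dagger T)$ by the product of its diagonal entries $1-w_m(c-m)$, so
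\begin{equation}
\int_0^{2\pi/\tau}dp\sum_{m\ge1}\ln\frac1{1-w_m(p)}\le S .
\end{equation}
Suppose that the gain has mean $\mu>0$ and standard deviation $\Delta$. Cantelli's inequality gives $1-w_m\le[1+(\mu-m+1)^2/\Delta^2]^{-1}$ for $m-1\le\mu$. The sum over $m$ is thus at least $\int_0^\mu\ln(u^2/\Delta^2)\,du=2\mu[\ln(\mu/\Delta)-1]$.

If $\tau\mu\ge aN$ and $\Delta/\mu\le r$ for a fraction $f$ of the momenta in $[0,2\pi/\tau]$, it follows that
\begin{equation}
r\ge\exp\Big[-1-\frac{\kappa_1^2+2\kappa_2^2}{8fa\tau}\Big].
\end{equation}
By reflection the same holds for negative currents. The classical decay of the relative fluctuation therefore meets a floor that is independent of $N$ and vanishes as $\tau\to0$. This does not yet exclude a linear current with large fluctuations, which is the task of the remaining steps.

\subsection{Estimates for the mean acceleration}

Consider bounded operators $B$ that preserve each ladder and whose matrices $B_{nn'}(p)$, in the basis $\ket{p+n}$, have period $2\pi/\tau$ in $p$. They form an algebra that contains the periodic functions of $x$ and is invariant under conjugation by $D$. Define
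\begin{equation}
{\cal T}(B)=\int_0^{2\pi/\tau}B_{00}(p)\,dp,\qquad\|B\|_2^2={\cal T}(B^\dagger B).
\end{equation}
Thus $\|B\|_2$ is the norm of the family $B\ket p$ in ${\cal H}=L^2([0,2\pi/\tau];\ell^2)$. We write $\|B\|$ for the operator norm.

Since $B_{n0}(p)=B_{0,-n}(p+n)$, periodicity gives $\|B\|_2=\|B^\dagger\|_2$. Hence ${\cal T}$ is a trace, and $\|B_1BB_2\|_2\le\|B_1\|\,\|B\|_2\|B_2\|$. Conjugation by $K_j$ or $D$ preserves ${\cal T}$. A state with $\hat\psi$ supported in a unit interval has only one component on each ladder. Splitting $\psi$ into such states gives
\begin{equation}
\|B\psi\|\le C\|\psi\|_*\|B\|_2 .
\label{state}
\end{equation}

If $A$ is self-adjoint, $[P,A]$ is bounded, and $g$ is smooth, then
\begin{equation}
\|[P,g(A)]\|_2\le\sup|g'|\;\|[P,A]\|_2 .
\label{lip}
\end{equation}
Indeed, left and right multiplication by $A$ are commuting self-adjoint maps for the norm $\|\cdot\|_2$. For a polynomial $g$, one obtains $[P,g(A)]$ by applying to $[P,A]$ the divided difference of $g$ evaluated at these two maps. The spectral theorem gives the bound, and $C^1$ approximation on an interval containing the spectrum of $A$ extends it to smooth $g$.

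Group the kicks into blocks of $J$, with $1\le J\tau\le1+\tau_*$. Let $P_i$ be the Heisenberg momentum after $i$ blocks. The mean acceleration over $\ell$ blocks is
\begin{equation}
A_\ell(i)=(P_{i+\ell}-P_i)/\ell .
\end{equation}
We show that
\begin{equation}
\begin{gathered}
\|A_\ell(i)\|\le C,\qquad\|A_\ell(i)\|_2\le C,\\
\|[P_i,A_\ell(i)]\|_2\le C\ell .
\end{gathered}
\label{apriori}
\end{equation}
By conjugation we may take $i=0$. The first bound follows from
\begin{equation}
Y_j\equiv U_j^\dagger PU_j-P=-\tau\sum_{l=1}^jU_{l-1}^\dagger v_l'U_{l-1}.
\label{force}
\end{equation}

The second needs more care, since ${\cal T}(1)$ diverges as $\tau\to0$. Let $f_l$ stand for either $v_l'$ or $v_l''$, and define $\Gamma_0=0$ and $\Gamma_l=D(\Gamma_{l-1}+\tau f_l)D^\dagger$. The $(n,0)$ entry of $D^bf_lD^{-b}$ depends on $p$ only through $e^{-i\tau bnp}$, and it vanishes for $n=0$. Terms with different $b$ are therefore orthogonal. This gives $\|\Gamma_l\|_2^2\le2\pi l\tau v_*^2\le C$ for $l\le J$. Telescoping yields
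\begin{multline}
\tau\sum_{l=1}^jU_{l-1}^\dagger f_lU_{l-1}=U_j^\dagger\Gamma_jU_j\\
-\sum_{l=1}^jU_{l-1}^\dagger(K_l^\dagger\Gamma_{l-1}K_l-\Gamma_{l-1})U_{l-1}.
\end{multline}
Each term of the last sum has norm $\|\cdot\|_2$ at most $2\tau v_*\|\Gamma_{l-1}\|_2$. The left side thus has norm at most $C$ for $j\le J$, and at most $C\ell$ for $j\le\ell J$ by the triangle inequality. With $f_l=v_l'$ this is the second bound.

For the third bound, write $F_l=U_{l-1}^\dagger v_l'U_{l-1}$. Then
\begin{equation}
[P,F_l]=-iU_{l-1}^\dagger v_l''U_{l-1}-[Y_{l-1},F_l].
\end{equation}
Multiply by $\tau$ and sum over $l\le\ell J$. The first terms contribute at most $C\ell$ and the commutators at most $C\ell^2$. Division by $\ell$ completes the proof of Eq.~(\ref{apriori}).

\subsection{Steady acceleration must be small}

\emph{There is a $\delta_0>0$, depending only on $v_*$ and $\tau_*$, with the following property. If $\delta\le\delta_0$ and}
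\begin{equation}
\ell/L\le\delta,\qquad\|A_L(i)-A_\ell(i)\|_2\le\delta,
\label{steady}
\end{equation}
\emph{then}
\begin{equation}
\|A_\ell(i)\psi\|\le C\|\psi\|_*\big/\sqrt{\ln(1/\delta)} .
\label{small}
\end{equation}

We first bound $\nu(\lambda)={\cal T}[\mathbf 1(A_\ell(i)\ge\lambda)]$, where $\mathbf 1(\cdot)$ denotes a spectral projector. This quantity and the conditions (\ref{steady}) are unchanged under conjugation by the propagator, so for this purpose we take $i=0$ and write $A=A_\ell(0)$ and $A_L=A_L(0)$.

Fix $\lambda$ with $\delta^{1/4}\le\lambda\le\|A\|$. Choose a smooth function $0\le g\le1$ that vanishes below $3\lambda/4$, equals one above $\lambda$, and has $|g'|\le8/\lambda$. Put $G=g(A)$ and $\gamma=\|G\|_2^2$, so that $\nu(\lambda)\le\gamma$. We show that the states $G\ket p$ start near the momentum $p$ and end far above it, with small errors.

Initially, the part of $G\ket p$ with $P-p\ge\lambda L/4$ has a norm $e_1$ in ${\cal H}$ that obeys
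\begin{equation}
e_1\le\frac{4\|[P,G]\|_2}{\lambda L}\le\frac{C\delta}{\lambda^2},
\end{equation}
by Eqs.~(\ref{lip}) and (\ref{apriori}).

After $L$ blocks, $P_L-p=LZ$, where $Z=(P-p)/L+A_L$ is self-adjoint on ${\cal H}$. Let $E=\mathbf 1(Z\le\lambda/2)$, and let $e_2$ be the norm of $EG\ket p$ in ${\cal H}$. We bound it by the usual argument for separated spectra \cite{daviskahan}. For $u\ge0$, the function $g_u(y)=e^{-u(y-\lambda/2)}g(y)$ satisfies
\begin{equation}
|g_u|\le e^{-u\lambda/4},\qquad|g_u'|\le(u+8/\lambda)e^{-u\lambda/4}.
\end{equation}
The vector $e^{u(Z-\lambda/2)}E\,g_u(A)\ket p$ equals $EG\ket p$ at $u=0$ and tends to zero as $u\to\infty$. Its derivative is the contraction $e^{u(Z-\lambda/2)}E$ applied to
\begin{multline}
(Z-A)g_u(A)\ket p\\
=\Big\{\frac{[P,g_u(A)]}{L}+(A_L-A)g_u(A)\Big\}\ket p .
\end{multline}
Equations (\ref{lip}), (\ref{apriori}), and (\ref{steady}) then give
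\begin{equation}
e_2\le C\delta\int_0^\infty(1+u+8/\lambda)e^{-u\lambda/4}du\le\frac{C\delta}{\lambda^2}.
\end{equation}
Thus $e_1+e_2\le\epsilon\equiv C\sqrt\delta$. We take $\delta_0$ so small that $\epsilon\le\delta^{1/4}$ and $\lambda L\ge\delta^{-3/4}\ge8$.

Now apply the sum rule to these $L$ blocks. Let ${\cal M}$ be the set of integers in $[\lambda L/4,\lambda L/2]$, so that $|{\cal M}|\ge\lambda L/8$. On the ladder of $c$, define
\begin{equation}
\rho_c=\sum_{m\in{\cal M}}\Pi_cG\ket{c-m}\bra{c-m}G\,\Pi_c .
\end{equation}
Since $\|G\|\le1$, we have $0\le\rho_c\le\Pi_c$. In each term put $p=c-m$. Then $1-\Pi_c\le\mathbf 1(P-p\ge\lambda L/4)$ and $Q_c\le E$. Integrating over one period of $c$, we obtain
\begin{align}
X_0&\equiv\int\Tr\rho_c\,dc\ge|{\cal M}|(\gamma-\epsilon^2),\\
X_1&\equiv\int\Tr(\rho_cQ_c)\,dc\le|{\cal M}|\epsilon^2 .
\end{align}
The second line uses $\|Q_c\Pi_c\varphi\|\le\|Q_c\varphi\|+\|(1-\Pi_c)\varphi\|$.

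On the range of $\Pi_c$, choose an orthonormal eigenbasis of $\Pi_cQ_c\Pi_c$, with eigenvalues $\xi_j\in[0,1]$. Let $\rho_j\in[0,1]$ be the diagonal entries of $\rho_c$ in this basis. Then ${\cal D}(c)\ge-\sum_j\rho_j\ln\xi_j$. Concavity of the logarithm, applied to the sum and the integral together, gives
\begin{equation}
CL\ge\int{\cal D}(c)\,dc\ge X_0\ln(X_0/X_1).
\label{key}
\end{equation}
If $\gamma\ge2\epsilon$, then $X_0\ge\lambda L\gamma/16$ and $X_0/X_1\ge1/\epsilon$. Equation (\ref{key}) then implies
\begin{equation}
\nu(\lambda)\le\gamma\le\frac{C}{\lambda\ln(1/\delta)} .
\label{weak}
\end{equation}
If $\gamma<2\epsilon$, the same bound holds trivially. The reflection $x\to-x$ preserves admissibility and gives the same bound for $-A$.

Split $A_\ell(i)=A'+A''$, where $A'$ is the spectral part in $(-\lambda_0,\lambda_0)$ and $\lambda_0=\delta^{1/4}$. The positive spectrum contributes
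\begin{equation}
\lambda_0^2\nu(\lambda_0)+\int_{\lambda_0}^{C}2\lambda\nu(\lambda)\,d\lambda\le\frac{C}{\ln(1/\delta)}
\end{equation}
to $\|A''\|_2^2$, and the negative spectrum obeys the same bound. Since $\|A'\|\le\delta^{1/4}$ and $\|\psi\|\le\|\psi\|_*$, Eq.~(\ref{state}) proves Eq.~(\ref{small}).

\subsection{Every drive is steady on some scale}

Let the drive up to time $t$ occupy $n$ blocks, so that $n$ is comparable to $t$. Extend it by zero kicks in both directions. Then, for every $\ell$,
\begin{equation}
P(t)-P=\sum_{i\in\mathbb Z}A_\ell(i),
\label{total}
\end{equation}
and at most $n+\ell$ terms are nonzero. Put $h=\lfloor\sqrt{\ln n}\rfloor$ and $\ell_k=h^k$ for $0\le k\le h$, so that $\ell_k\le n$. For bounded $n$, Eq.~(\ref{main}) follows from Eq.~(\ref{force}). We may therefore assume that $h\ge2$ and $\delta\equiv h^{-1/4}\le\delta_0$.

We use the square-function estimate of ergodic theory \cite{jor}. The sequence $A_\ell(i)$ is a moving average of $A_1(i)$, with Fourier multiplier $m_\ell(\theta)=\ell^{-1}\sum_{j=0}^{\ell-1}e^{ij\theta}$, $|\theta|\le\pi$. One has
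\begin{equation}
|m_{\ell_{k+1}}-m_{\ell_k}|\le\min\Big\{2,\ 2\ell_{k+1}|\theta|,\ \frac{2\pi}{\ell_k|\theta|}\Big\}.
\end{equation}
The terms with $\ell_{k+1}|\theta|\le1$ and those with $\ell_k|\theta|\ge1$ are bounded by two geometric series, and at most one other term remains. The sum of the squares over $k$ is thus bounded by an absolute constant. Parseval's identity and Eq.~(\ref{apriori}) give
\begin{equation}
\sum_{k=0}^{h-1}\sum_i\|A_{\ell_{k+1}}(i)-A_{\ell_k}(i)\|_2^2\le Cn .
\end{equation}

For some $k$ the inner sum is at most $Cn/h$. With $\ell=\ell_k$ and $L=\ell_{k+1}$, the conditions (\ref{steady}) then fail for at most $Cn/\sqrt h$ values of $i$. In Eq.~(\ref{total}), use $\|A_\ell(i)\|\le C$ for those values and Eq.~(\ref{small}) for the others. This gives
\begin{equation}
\|[P(t)-P]\psi\|\le Cn\|\psi\|_*\big[h^{-1/2}+(\ln h)^{-1/2}\big],
\end{equation}
which proves Eq.~(\ref{main}) in case (a).

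In case (b), fix $t$, take $\tau=t/N$ and $v_j=v(\cdot,j\tau)$, and let $N\to\infty$. By the Trotter formula, the kicked propagators converge strongly to the continuous one $U(s)$, uniformly for $s\le t$. The sums (\ref{force}) then converge strongly to $-\int_0^tU^\dagger(\partial_xv)U\,ds=P(t)-P$. The constant in Eq.~(\ref{main}) is independent of $\tau$, so the bound passes to the limit.

\subsection{How close one can come}

The power of $t$ in Eq.~(\ref{main}) cannot be lowered. This follows from the familiar adiabatic Bragg passage \cite{peik}. Consider the pulse $v_*\,{\rm sech}(t/t_0)\cos[x-y(t)]$, with $\dot y=u(t/t_0)$ and $u(s)=(1+\tanh s)/2$. In the frame of the lattice the Hamiltonian is, up to a scalar,
\begin{equation}
H(s)=\tfrac12[P-u(s)]^2+v_*\,{\rm sech}(s)\cos x,\qquad s=t/t_0 .
\end{equation}
On a ladder with $|p|<1/2$, its ground state goes from $\ket p$ to $\ket{p+1}$. It stays uniformly isolated because the first Mathieu gap is open.

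We use the theorem of Joye and Pfister \cite{joye}. Let $H(s)$ be bounded below and analytic in a strip on a fixed domain. Let it approach limits at $s\to\pm\infty$ exponentially fast in the graph norm, uniformly in the strip, and let its ground state be uniformly isolated. Then the probability of leaving the ground state is exponentially small in $t_0$.

The constants in this estimate can be taken uniform on a set of $p$ of positive measure. Let $\psi$ be a normalized state with $\hat\psi$ bounded and supported in that set. Truncating the pulse to $|t|\le t_0^2$ adds an error of order $t_0e^{-t_0}$. Apply $n$ such pulses in succession, each boosted by one more unit of velocity, with $t_0$ a large multiple of $\ln n$. The packet gains momentum $n$ with probability tending to one, in a time of order $n\ln^2n$. Hence, for each large $t$, some admissible drive gives this packet a gain of order $t/\ln^2t$.

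\section{Concluding Remarks}

We have shown that the transient quantum acceleration of Ref.~\cite{gb04} can be made exact and permanent in a rotor. Three smooth kicks per period suffice, for any period. For periodic permutations of the momentum states, the classical sum rule is the only obstruction. For a wave packet on a line, no admissible drive gives permanent linear acceleration. The two results meet in the train (\ref{three}), which is itself admissible when it is repeated on the time grid $\tau=\pi$. It accelerates the rotor state $\ket0$ forever, while every wave packet, however narrow around $p=0$, has zero asymptotic acceleration.

Several questions remain. Our bounds leave a gap between $t/\ln^2t$ and $t/\sqrt{\ln\ln t}$. The Landau--Zener estimate for a uniformly accelerated lattice suggests that the optimal gain is of order $t/\ln t$, but we have not proved this. The upper bound covers bounded pulses at arbitrary times, but it covers ideal kicks only when their times lie on a common grid. The exact accelerator uses shaped potentials with infinitely many harmonics, and we do not know whether finitely many suffice. A ring trap, where the quasimomentum is fixed by the geometry, would be a natural setting in which to test it.

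\end{document}
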